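\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\MG}{\mathrm{MG}}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\Top}{\operatorname{Top}}

\title{Policy Compression in Reserve Systems:\\[.1in] A Short Proof by Counting Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An institution that fills positions in batches, and never revisits the categories of earlier recipients, has little control over how much protection its reserve provides. S\"onmez and \"Unver (2026) establish this in their compression theorem. We give a short proof that uses no recursion over dates. When positions are filled one at a time, the number of open positions won by the protected group is the largest amount by which its members among the first $n$ applicants outnumber the reserved positions among the first $n$ positions. A choice rule can only reorder the positions inside a batch, and the theorem follows. The argument also shows that the theorem's demand assumption can be dropped and that its bound is attained for every release schedule. Separately, we prove their characterization of the joint retain, reassign, and boost choice rule without matroids.
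\end{abstract}

\section{Introduction}\label{sec:intro}

Schools, employers, and health authorities often set aside some positions for a protected group. What the group gains depends on the order in which positions are filled. When reserved positions go first, the group's strongest members use them up, and the reserve acts as a minimum guarantee. When open positions go first, the reserve comes over and above whatever those members win on their own.

Suppose that positions arrive in batches and that each batch is allocated once and for all. \citet{SU2026} show that the two policies then differ very little. With one reserved category, the number of recipients on whom they disagree is at most the largest, over batches, of the smaller of the batch's two capacities. Every procedure that is non-wasteful and respects priorities in each batch lies between them. This \emph{compression theorem}, their Theorem~1, is the result that motivates the designs in the rest of their paper. Why does the disagreement not build up from one batch to the next?

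The original proof, the only one we know of, follows the procedures through time. It bounds the selection from a single batch and shows that the two policies attain the bounds. It then converts counts in the remaining population into counts in the original one, derives recurrences, and runs two inductions over dates.

We replace these steps with one identity. Line up the applicants by priority, and line up the positions in the order in which they are filled. The protected group wins exactly
\[
\max_n\bigl\{\text{its members among the first $n$ applicants}-\text{reserved positions among the first $n$}\bigr\}
\]
open positions (Lemma~\ref{lem:max}). The first count does not depend on the procedure. The second depends on it only through the batch in which the $n$th position falls. Thus each term of the maximum is affected by a single batch, and nothing can build up. This proves the theorem (Theorem~\ref{thm:compression}) and leads to two refinements (Proposition~\ref{prop:sharp}).

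S\"onmez and \"Unver also characterize their \emph{retain, reassign, and boost} (RRB) choice rules, which honor inherited appointments. Their proof for joint RRB uses transversal matroids, contraction, duality, and basis exchange. We show that this characterization needs none of them (Theorem~\ref{thm:rrb}). We do not revisit their results on release invariance, continuation, or multiple institutions.

\subsection{Related Literature and Organization of the Rest of the Paper}

The minimum guarantee policy is due to \citet{HYY2013}, and \citet{KS2016} develop the general model in which positions are filled in a precedence order. \citet{DKPS2018} study over-and-above protection and show that moving reserved positions later in the order favors the protected group. The direction of our comparisons is theirs; Lemma~\ref{lem:max} supplies the magnitude. \citet{AB2021} study repeated minimum guarantees in hiring.

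Three ingredients of our proof of Theorem~\ref{thm:compression} are known. First, a priority-respecting allocation can be reproduced by filling positions one at a time. \citet{SU2026} use this in proving their Proposition~S.2, a different bound for several reserved categories, and \citet[Lemma~1]{BEK2023} give a version for category-specific priorities. Second, each group is selected in priority order, as in Claim~1 of \citet{SU2026}. Third, running maxima of this form are familiar from queueing theory, where they solve the recursion of \citet{Lindley1952}. Our contribution is the identity for reserve systems and the derivation of compression from it. We prove every step that we use.

The proof of Theorem~\ref{thm:rrb} is close to the one that \citet{SU2026} give for precedence RRB. What we add is that it covers joint RRB as well, once all reserved categories are treated as one stage.

Section~\ref{sec:batch} concerns batch implementation, and Section~\ref{sec:rrb} concerns inherited appointments. Proofs are in Appendices~\ref{app:batch} and~\ref{app:rrb}.

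\section{Batch Implementation and Policy Compression}\label{sec:batch}

\subsection{Reserve Systems with Successive Releases}

A finite population $I$ is ranked by a strict priority order $\pi$, and $i\mathrel\pi j$ means that $i$ outranks $j$. Let $\Top_n(I)$ be the set of its $n$ highest-priority members. There is an open category $o$, for which the eligible set is $I^o=I$, and a reserved category $c$, for which it is $I^c\subseteq I$. We call the members of $I^c$ \emph{protected}. Population, eligibility, and priority do not change over time.

A \emph{release history} $h=(\Delta q_1,\ldots,\Delta q_T)$ lists the batches. Batch $t$ has $\Delta q_t^o$ open and $\Delta q_t^c$ reserved positions. Write $h_t$ for the first $t$ batches, $q^c(h)$ for the total number of reserved positions, and $q^\Sigma(h)$ for the total number of positions. Let
\[
b(h)=\max_{1\le t\le T}\min\{\Delta q_t^o,\Delta q_t^c\}.
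\]

\begin{definition}
A \emph{viable category-locked batch procedure} $\Psi$ leaves earlier assignments unchanged at each date and awards positions from the new batch to eligible individuals not yet selected, at most one each. At the end of each date, it satisfies:
\begin{enumerate}[label=(\roman*),nosep]
\item \emph{non-wastefulness}: no unselected individual is eligible for a vacant position of that date's batch; and
\item \emph{no justified envy}: each recipient from that batch outranks all unselected individuals who are eligible for her position.
\end{enumerate}
\end{definition}

The procedure may depend on the past in any way. Let $\widehat\Psi(h_t)$ be the set of individuals it selects through date $t$. Two such procedures serve as benchmarks, and both give each position in turn to the highest-priority eligible individual who remains, if there is one. \emph{Repeated minimum guarantee}, $\Psi_{\MG}$, begins every batch with its reserved positions. \emph{Repeated over-and-above}, $\Psi_{\OA}$, begins every batch with its open positions.

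\begin{assumption}\label{ass:demand}
$|I^c|\ge q^\Sigma(h)$.
\end{assumption}

\begin{theorem}[\citealp{SU2026}, Theorem~1]\label{thm:compression}
Under Assumption~\ref{ass:demand}, every viable category-locked batch procedure $\Psi$ satisfies, for $t=1,\ldots,T$,
\[
\bigl|\widehat\Psi(h_t)\setminus\widehat\Psi_{\MG}(h_t)\bigr|
\le\bigl|\widehat\Psi_{\OA}(h_t)\setminus\widehat\Psi_{\MG}(h_t)\bigr|
\le b(h_t).
\]
\end{theorem}

\subsection{Counting the Open Positions Won by the Protected Group}

The proof rests on a static observation. Fix $N\le|I^c|$ and a \emph{precedence order} $v=(v_1,\ldots,v_N)\in\{o,c\}^N$.

\begin{definition}
The \emph{serial selection} under $v$ is the list $a_1,\ldots,a_N$ in which $a_m$, the recipient of position $m$, is the highest-priority member of $I^{v_m}\setminus\{a_1,\ldots,a_{m-1}\}$.
\end{definition}

Let $x(v)$ be the number of protected individuals who receive open positions in this selection. For $0\le n\le N$, let
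\[
e(n)=|\Top_n(I)\cap I^c|\qquad\text{and}\qquad r_v(n)=|\{m\le n:v_m=c\}|.
\]

\begin{lemma}\label{lem:max}
For every precedence order $v$,
\[
x(v)=\max_{0\le n\le N}\{e(n)-r_v(n)\}.
\]
\end{lemma}

In words, the group wins open positions exactly to the extent that its members run ahead of its reserved positions.

\begin{example}
Example~1 of \citet{SU2026} has 80 open and 20 reserved positions, and the protected applicants hold ranks $1,6,11,\ldots$, so that $e(n)=\lceil n/5\rceil$. Suppose each batch has $4k$ open and $k$ reserved positions. For both benchmarks, $e(n)-r_v(n)$ has period $5k$. Under minimum guarantee it is never positive, so 20 protected applicants are selected. Under over-and-above it peaks at $n=4k$, so $20+\lceil4k/5\rceil$ are selected. Taking $k=20,10,4,1$ gives their totals of $36$, $28$, $24$, and $21$.
\end{example}

\subsection{Scarce Demand and Sharpness of the Bound}

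\citet{SU2026} maintain Assumption~\ref{ass:demand}, and they show that the bound is attained for a single batch with equal capacities. Neither restriction is needed.

\begin{proposition}\label{prop:sharp}
Fix any release history $h$.
\begin{enumerate}[label=(\roman*),nosep]
\item The conclusion of Theorem~\ref{thm:compression} holds without Assumption~\ref{ass:demand}.
\item For some population satisfying Assumption~\ref{ass:demand}, $\bigl|\widehat\Psi_{\OA}(h)\setminus\widehat\Psi_{\MG}(h)\bigr|=b(h)$.
\end{enumerate}
\end{proposition}

Hence $b(h)$ is exactly the largest difference between the two policies that the schedule $h$ allows.

\section{Choice with Inherited Appointments}\label{sec:rrb}

This section is independent of Section~\ref{sec:batch}. We keep $I$, $\pi$, and the open category, and allow a finite set $\mathcal R$ of reserved categories whose eligible sets may overlap. Category $w$ has capacity $q^w$. An \emph{outcome} places each individual in at most one category, subject to eligibility and capacities. A set $H\subseteq I$ of \emph{incumbents} is given, and an outcome is \emph{retaining} if it selects all of them, in any categories. We assume that a retaining outcome exists. Let $\rho(K)$ be the largest number of members of $K$ who can hold reserved positions at the same time.

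\subsection{The RRB Choice Rules}

Both rules of \citet{SU2026} start with the open category. Beginning with $X=\emptyset$, they go down the priority order and add $i$ to $X$ if $|X|<q^o$ and
\begin{equation}\label{eq:open}
|K|-\rho(K)\le q^o-|X|-1,\qquad\text{where }K=H\setminus(X\cup\{i\}).
\end{equation}
The final set $X$ receives open positions. The rules then part ways.

\medskip\noindent\textbf{Joint RRB.} Begin with $Y=H\setminus X$. Go through $I\setminus(H\cup X)$ in priority order, adding $i$ to $Y$ if $\rho(Y\cup\{i\})=|Y|+1$. The final set $Y$ receives reserved positions.

\medskip\noindent\textbf{Precedence RRB.} Take the reserved categories in a prescribed order. Give the next position of the current category to the highest-priority unassigned eligible individual whose assignment leaves room, in this category and later ones, for all incumbents still unassigned. Move on when the category is full or no one qualifies.

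\subsection{Characterizations of the RRB Choice Rules}

To treat the rules together, we group categories into \emph{stages}. The open category is stage~1. For joint RRB, all of $\mathcal R$ is stage~2. For precedence RRB, each reserved category is its own stage, in the prescribed order. Let $\mathrm G_k$ be the set of stage-$k$ recipients in outcome $\mathrm G$.

\begin{definition}
At a retaining outcome $\mathrm G$, an individual $i\notin\mathrm G_k$ has a \emph{claim} to stage $k$ if some retaining outcome $\mathrm F$ satisfies
\[
\mathrm F_\ell=\mathrm G_\ell\ \text{ for all }\ell<k\qquad\text{and}\qquad
\{i\}\cup\{j\in\mathrm G_k:j\mathrel\pi i\}\subseteq\mathrm F_k.
\]
\end{definition}

These are the feasible priority claims of \citet{SU2026}. Their axioms require the following of the outcome at each problem.
\begin{enumerate}[label=(\alph*),nosep]
\item It is retaining (\emph{incumbent retention}).
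\item No unselected individual has a claim (\emph{no justified envy subject to retention}).
\item No recipient has a claim to a stage before her own (\emph{maximal reserve protection} in the joint case and \emph{compliance with category precedence} in the other, each subject to retention).
\end{enumerate}

\begin{theorem}[\citealp{SU2026}, Theorems~3 and~4]\label{thm:rrb}
For either grouping into stages, an outcome satisfies (a)--(c) if and only if it has the same recipients as the corresponding RRB rule in every stage.
\end{theorem}

The axioms thus determine the open recipients and the set of all recipients in the joint case, and the whole outcome under precedence.\footnote{The matroid analysis of \citet{SU2026} also yields the rank-by-rank dominance in their Proposition~2. Our argument does not give that further result.}

\appendix
\titleformat{\section}{\normalfont\Large\bfseries}{Appendix~\thesection:}{.5em}{}
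\numberwithin{equation}{section}

\section{Proofs for Batch Implementation}\label{app:batch}

\subsection{Proofs of Lemma~\ref{lem:max} and Theorem~\ref{thm:compression}}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem:max}]
Let $A_n=\{a_1,\ldots,a_n\}$. An unprotected recipient $a_m$ holds an open position, so everyone who outranks her is in $A_{m-1}$, and she belongs to $\Top_m(I)$. Hence every unprotected member of $A_n$ is in $\Top_n(I)$. Both sets have $n$ members, so
\begin{equation}\label{eq:chain}
e(n)\le|A_n\cap I^c|\le r_v(n)+x(v)\qquad\text{for every }n.
\end{equation}
It remains to find an $n$ at which both inequalities are equalities. If $x(v)=0$, take $n=0$. Otherwise, let $n$ be the last open position that goes to a protected individual. This choice makes the second inequality an equality. Individual $a_n$ was eligible for every earlier position and was passed over, so $a_1,\ldots,a_{n-1}$ outrank her. She outranks everyone else, because her position is open. Thus $A_n=\Top_n(I)$, and the first inequality is an equality too.
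\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:compression}]
Since $h_t$ inherits Assumption~\ref{ass:demand}, it suffices to take $t=T$. Let $N=q^\Sigma(h)$. All $N$ positions are filled, since a vacancy would leave some protected individual unselected, contrary to non-wastefulness.

List the recipients of $\Psi$ batch by batch, and by priority within each batch. Let $v$ be the resulting sequence of categories. Each recipient outranks those listed after her in her batch. By no justified envy, she also outranks everyone eligible for her position who is unselected when that batch ends. The list is therefore the serial selection under $v$. By definition, $\Psi_{\OA}$ and $\Psi_{\MG}$ are the serial selections under the orders $v^{\OA}$ and $v^{\MG}$ that place, respectively, the open and the reserved positions first in each batch.

Suppose position $n$ is the $j$th of batch $s$. The three orders have equally many reserved positions before batch $s$. Among the first $j$ positions of that batch, the number of reserved ones is at least $\max\{0,j-\Delta q_s^o\}$, its value under $v^{\OA}$, and at most $\min\{j,\Delta q_s^c\}$, its value under $v^{\MG}$. These two values differ by at most $\min\{\Delta q_s^o,\Delta q_s^c\}$. Hence, for every $n$,
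\[
r_{v^{\OA}}(n)\le r_v(n)\le r_{v^{\MG}}(n)\le r_{v^{\OA}}(n)+b(h).
\]
Subtract from $e(n)$ and maximize over $n$. By Lemma~\ref{lem:max},
\begin{equation}\label{eq:x}
x(v^{\OA})\ge x(v)\ge x(v^{\MG})\ge x(v^{\OA})-b(h).
\end{equation}

A serial selection takes protected individuals in priority order, and likewise unprotected ones. So $\widehat\Psi(h)$ consists of the best $q^c(h)+x(v)$ protected and the best $N-q^c(h)-x(v)$ unprotected individuals, and similarly for the benchmarks. By~\eqref{eq:x},
\begin{equation}\label{eq:incl}
\widehat\Psi(h)\setminus\widehat\Psi_{\MG}(h)\subseteq\widehat\Psi_{\OA}(h)\setminus\widehat\Psi_{\MG}(h),
\end{equation}
and the set on the right has $x(v^{\OA})-x(v^{\MG})\le b(h)$ members.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:sharp}]
Let $N=q^\Sigma(h)$. For part~(i), append $N$ fictitious protected individuals at the bottom of the priority order, so that Assumption~\ref{ass:demand} holds. Extend $\Psi$ along $h$ by giving the vacant positions of each batch to the best fictitious individuals not yet used. The extension leaves no vacancy. It also satisfies no justified envy: by non-wastefulness of $\Psi$, no real individual who is unselected at the end of a date is eligible for a position given to a fictitious one at that date. On the enlarged population, the benchmarks choose a fictitious individual only when no eligible real one remains, so their real recipients are unchanged. The preceding proof gives~\eqref{eq:incl} for the enlarged population and each $h_t$, with at most $b(h_t)$ individuals on the right. Intersecting both sides with $I$ proves part~(i).

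For part~(ii), choose a batch $s$ that attains $b(h)$, and let $n^*$ be $\Delta q_s^o$ plus the number of positions in earlier batches. Rank $n^*$ protected individuals first, $N$ unprotected ones next, and $N$ more protected ones last. Then $e(n)=\min\{n,n^*\}$ for $n\le N$. For any $v$, the difference $e(n)-r_v(n)$ weakly rises up to $n^*$ and weakly falls afterward. Lemma~\ref{lem:max} gives $x(v)=n^*-r_v(n^*)$, and so
\[
\bigl|\widehat\Psi_{\OA}(h)\setminus\widehat\Psi_{\MG}(h)\bigr|
=r_{v^{\MG}}(n^*)-r_{v^{\OA}}(n^*)=\min\{\Delta q_s^o,\Delta q_s^c\}=b(h).\qedhere
\]
\end{proof}

\section{Proofs for Inherited Appointments}\label{app:rrb}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:rrb}]
A recipient cannot have a claim to a stage after her own, because a claim holds earlier stages fixed. Axioms (a)--(c) therefore say that the outcome is retaining and that no one has a claim.

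Given the recipients of the stages before $k$, call a set \emph{attainable} if it is contained in $\mathrm F_k$ for some retaining outcome $\mathrm F$ with those earlier recipients. Subsets of attainable sets are attainable. If $\mathrm G$ is retaining, then $\mathrm G_k$ is attainable given its own earlier stages. Hence there is no claim to stage $k$ if and only if $L=\mathrm G_k$ satisfies
\begin{equation}\label{eq:scan}
i\in L\quad\Longleftrightarrow\quad\{i\}\cup\{j\in L:j\mathrel\pi i\}\text{ is attainable}\qquad(i\in I).
\end{equation}
This is a recursion along $\pi$. Its unique solution is found by the \emph{scan} that starts from $Z=\emptyset$ and adds each $i$, in priority order, if $Z\cup\{i\}$ is attainable. Moreover, if $\emptyset$ is attainable, the solution $L$ is attainable, say $L\subseteq\mathrm F_k$. Every $i\in\mathrm F_k$ then satisfies the right side of~\eqref{eq:scan}, so $L=\mathrm F_k$ and $\emptyset$ is attainable at the next stage. Since a retaining outcome exists, the successive scans produce the stage sets of a retaining outcome. An outcome thus satisfies (a)--(c) if and only if it has these stage sets.

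It remains to recognize the steps of RRB as these scans.
\begin{enumerate}[label=(\roman*)]
\item \emph{Open category.} The set $X\cup\{i\}$ is attainable exactly when $|X|<q^o$ and the other incumbents $K$ fit into the remaining positions. Reserved positions can take $\rho(K)$ of them and no more, and open positions can take anyone. This is Inequality~\eqref{eq:open}.
\item \emph{Joint RRB.} A set $Z$ is attainable exactly when it is disjoint from $X$ and all of $Y=Z\cup(H\setminus X)$ can hold reserved positions. The scan therefore rejects the members of $X$, accepts those of $H\setminus X$, and applies the rule's test to everyone else.
\item \emph{Precedence RRB.} With $Z$ already assigned to the current category, the rule adds the best $i\notin Z$ for whom $Z\cup\{i\}$ is attainable. Someone who fails this test keeps failing it as $Z$ grows, so these choices amount to one scan.\qedhere
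\end{enumerate}
\end{proof}

\end{document}
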